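\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\DDD}{\mathfrak{d}}
\newcommand{\JJJ}{\mathfrak{j}}
\newcommand{\RRR}{\mathfrak{r}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
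\newcommand{\ppp}{\mathcal{P}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\lra}{\longrightarrow}

\title[Cohomology of Grothendieck and exact categories]{Cohomology of Grothendieck and exact categories by explicit resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Kaledin and Lowen which express the Hochschild cohomology of a Grothendieck category, and the Hochschild and Mac Lane cohomology of an exact category, as self-extensions of the identity. For a Grothendieck category the isomorphism is induced by a single exact functor.
\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomology of an algebra $A$ over a field $k$ consists of the self-extensions of the bimodule $A$. Bimodules act on modules by tensor product, and $A$ acts as the identity. One therefore expects the Hochschild cohomology of an abelian or exact category to consist of the self-extensions of its identity functor.

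The standard definitions look rather different. For a Grothendieck category $\ddd$, Lowen and Van den Bergh \cite{LV} take the Hochschild cohomology $HH^*_{\mathrm{gro}}(\ddd)$ of the linear category of injective objects. For a small exact category $\ccc$, Keller \cite{K2} takes the Hochschild complex $\CC_{\mathrm{ex}}(\ccc)$ of the bounded dg derived category. Kaledin and Lowen \cite[Theorems 4.6, 4.5, 4.14]{KL} confirmed the expectation by proving that
\begin{align}
HH^n_{\mathrm{gro}}(\ddd) &\cong \Ext^n_{\Add(\ddd,\ddd)}(1_\ddd,1_\ddd), \label{main1}\\
\CC_{\mathrm{ex}}(\ccc) &\cong \RHom_{\Fun^{\diamond}_{\diamond}(\ccc\op\times\ccc)}(I,I), \label{main2}\\
\CC_{\mathrm{mac,ex}}(\ccc) &\cong \RHom_{\Fun^{\triangleleft}_{\diamond}(\ccc\op\times\ccc)}(I,I). \label{main3}
\end{align}
Here $\Add(\ddd,\ddd)$ is the category of all linear endofunctors, $I=\ccc(-,-)$, and the last two $\RHom$'s are taken in categories of bisheaves, recalled in \S\ref{bisheaves}. The first two formulas are over a field. The third is over $\Z$ and concerns Mac Lane cohomology.

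\medskip

In this paper we reprove all three formulas in the same generality. The original proof of \eqref{main1} starts from a comparison result \cite[Lemma 5.4.2]{LV}, formulated with a model structure on dg functors. It replaces $\ddd$ by a sheaf category in a larger universe, passes through three further functor categories, and then descends to the original universe. We use instead the exact functor
$$F\longmapsto \ddd(F(-),-)$$
from endofunctors to bimodules over the injectives. On functors of the form $\ddd(G,-)\otimes Q$, the map it induces on $\Ext(-,1_\ddd)$ is bijective by the Yoneda lemma. The identity has a resolution by such functors, and \eqref{main1} follows from the five lemma.

The original proofs of \eqref{main2} and \eqref{main3} rest on a study of the derived inclusions of sheaves into presheaves, in one and in two variables \cite[\S 3]{KL}. We replace this by one observation: an injective resolution of $I$ among bisheaves is already an injective resolution among sheaves in the first variable. This gives \eqref{main3} at once, and \eqref{main2} follows by reading one double complex in two ways.

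\medskip

The tools are classical. For module categories, \eqref{main1} was known before \cite{KL}; see \cite{JP}, and \cite[\S 7.4]{H} for a later account. Our resolution of the identity is the bar resolution used in that case (see \cite[Lemma 4.7]{KL}, where the argument is credited to Buchweitz), carried over to $\ddd$ by the Gabriel--Popescu theorem. The idea of viewing objects of $\ddd$ as modules over the injectives comes from \cite{LV}. The double complex argument is the bimodule method of \cite{K2} and \cite{LV}. Our treatment of bisheaves follows the proof of Cartan's acyclicity criterion \cite[II.5.9]{G}; for abelian categories, Kaledin \cite{Ka} computes the derived inclusion of sheaves by the related method of hypercoverings. No result of \cite{KL} or \cite{LV} is used in the proofs.

\medskip

Section~\ref{prelim} fixes conventions and recalls two elementary lemmas. Section~\ref{groth} proves \eqref{main1}. Section~\ref{exact}, which is independent of Section~\ref{groth}, proves \eqref{main3} and \eqref{main2}. The last section comments on the scope of the arguments.

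\section{Functor categories}\label{prelim}

This section collects the homological algebra that we need. All of it is standard.

\subsection{Conventions}\label{conv}
The ground ring $k$ is a field, except in case (M) of Section~\ref{exact}, where $k=\Z$. Tensor products are over $k$, and $\Add(\AAA,\ddd)$ denotes the category of $k$-linear functors $\AAA\to\ddd$. If $\ddd$ is abelian then so is $\Add(\AAA,\ddd)$, and exactness is checked objectwise. For a $k$-module $V$ and an object $Q$ of a Grothendieck category $\ddd$, the object $V\otimes Q$ is defined by $\ddd(V\otimes Q,-)=\Hom_k(V,\ddd(Q,-))$. If $V$ is free, it is a direct sum of copies of $Q$, and so is exact in $Q$.

$\Ext$ groups are Yoneda groups, or equivalently morphisms in the derived category. If $L$ is left adjoint to $R$ with counit $\varepsilon$ and both are exact, they remain adjoint on derived categories. Hence
\begin{equation}\label{adj}
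\Ext^n(X,RY)\lra\Ext^n(LX,Y),\qquad \xi\longmapsto\varepsilon\circ L\xi
\end{equation}
is bijective. Recall also that a functor with an exact left adjoint preserves injectives.

To give a meaning to $\Ext$ in $\Add(\ddd,\ddd)$ and to the Hochschild complex of a large category, we fix a second universe in which $\ddd$ is small. Modules over large categories take their values in that universe. It plays no other role.

\subsection{Dimension shifting}
Let $\Phi:\aaa\op\to\bbb$ be an exact functor between abelian categories and fix $Y\in\aaa$. For each $Z\in\aaa$ it induces maps
$$\varphi^n_Z:\Ext^n_\aaa(Z,Y)\lra\Ext^n_\bbb(\Phi Y,\Phi Z).$$

\begin{lemma}\label{shift}
Let $\cdots\to P_1\to P_0\to Z\to 0$ be exact. If $\varphi^n_{P_i}$ is bijective for all $n$ and $i$, then $\varphi^n_Z$ is bijective for all $n$.
\end{lemma}

\begin{proof}
Cut the resolution into sequences $0\to Z_{i+1}\to P_i\to Z_i\to 0$ with $Z_0=Z$. Writing $T^n=\Ext^n_\aaa(-,Y)$, we get exact sequences
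$$T^{n-1}P_i\lra T^{n-1}Z_{i+1}\lra T^nZ_i\lra T^nP_i\lra T^nZ_{i+1},$$
which $\varphi$ maps to the corresponding sequences in $\bbb$. Suppose that $\varphi^{n-1}_{Z_i}$ is bijective for all $i$; this is trivially so for $n=0$. The first four terms show that $\varphi^n_{Z_i}$ is injective for all $i$. The last four terms then show that it is surjective for all $i$. We conclude by induction on $n$.
\end{proof}

\subsection{Hochschild complexes}
Let $\AAA$ be a linear or dg category over a field. An $\AAA$-bimodule is contravariant in the first variable and covariant in the second. Let $\Br(\AAA)\to\AAA$ be the bar resolution of the diagonal bimodule, and let $\Br(M)\to M$ be the bar resolution of a module $M$. The Hochschild complex with coefficients in a bimodule $W$ is
$$\CC(\AAA,W)=\Hom_{\AAA^e}(\Br(\AAA),W),\qquad \AAA^e=\AAA\op\otimes\AAA,$$
and $\CC(\AAA)=\CC(\AAA,\AAA)$. For linear $\AAA$, its cohomology is $\Ext^*_{\AAA^e}(\AAA,W)$.

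Let $\AAA$ be linear and fix a covariant $\AAA$-module $M$. Define an exact functor $H$ from covariant modules to bimodules by
$$(HN)(A,A')=\Hom_k(M(A),N(A')).$$
The action of $\AAA$ on $M$ is a bimodule map $\eta:\AAA\to HM$. The next lemma is a formula of Cartan and Eilenberg \cite[IX.4]{CE}.

\begin{lemma}\label{CE}
The map $\Ext^n_\AAA(M,N)\to\Ext^n_{\AAA^e}(\AAA,HN)$, $\zeta\mapsto H\zeta\circ\eta$, is bijective.
\end{lemma}

\begin{proof}
These maps form a morphism of $\delta$-functors in $N$, which is bijective for $n=0$. Since $\CC(\AAA,HN)=\Hom_\AAA(\Br(M),N)$, both sides vanish when $n>0$ and $N$ is injective. So both $\delta$-functors are universal.
\end{proof}

\section{Cohomology of Grothendieck categories}\label{groth}

In this section $\ddd$ is a Grothendieck category over a field $k$, and $\JJJ=\inj(\ddd)$ is its full subcategory of injective objects. By definition $HH^n_{\mathrm{gro}}(\ddd)=\Ext^n_{\JJJ^e}(\JJJ,\JJJ)$. Put $\aaa=\Add(\ddd,\ddd)$, and associate with $F\in\aaa$ the $\JJJ$-bimodule
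$$(\Phi F)(E,E')=\ddd(FE,E').$$
The contravariant functor $\Phi$ is exact because $E'$ is injective, and $\Phi(1_\ddd)=\JJJ$.

\begin{theorem}\label{thmgro}
For every $n$, the functor $\Phi$ induces an isomorphism
$$\Ext^n_{\Add(\ddd,\ddd)}(1_\ddd,1_\ddd)\cong HH^n_{\mathrm{gro}}(\ddd).$$
\end{theorem}

Choose a generator $G$ of $\ddd$ and consider the exact functor
$$L:\ddd\lra\aaa,\qquad LQ=\ddd(G,-)\otimes Q.$$
The theorem follows from Lemma~\ref{shift} and the next two lemmas.

\begin{lemma}\label{res}
There is an exact sequence $\cdots\to LQ_1\to LQ_0\to 1_\ddd\to 0$ in $\aaa$.
\end{lemma}

\begin{proof}
Put $\Lambda=\ddd(G,G)$. The Gabriel--Popescu theorem \cite{PG} says that the left adjoint $-\otimes_\Lambda G$ of $\ddd(G,-):\ddd\to\Mod(\Lambda)$ is exact, and that the counit $\ddd(G,Y)\otimes_\Lambda G\to Y$ is an isomorphism. The bar resolution of the right $\Lambda$-module $\ddd(G,Y)$ has terms $\ddd(G,Y)\otimes\Lambda^{\otimes i}\otimes\Lambda$ and is functorial in $Y$. Applying $-\otimes_\Lambda G$ gives a functorial resolution of $Y$ with terms $\ddd(G,Y)\otimes Q_i$, where $Q_i=\Lambda^{\otimes i}\otimes G$.
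\end{proof}

\begin{lemma}\label{induced}
For all $Q\in\ddd$ and all $n$, the map $\Ext^n_\aaa(LQ,1_\ddd)\to\Ext^n_{\JJJ^e}(\JJJ,\Phi LQ)$ induced by $\Phi$ is bijective.
\end{lemma}

\begin{proof}
By the Yoneda lemma, $L$ is left adjoint to the exact functor $F\mapsto FG$. The counit at $1_\ddd$ is the evaluation map $\varepsilon:LG\to 1_\ddd$.

For $X\in\ddd$, let $hX$ be the covariant $\JJJ$-module $\ddd(X,-)$. The contravariant functor $h$ is exact. Take $M=hG$ in Lemma~\ref{CE}. Then
$$(\Phi LQ)(E,E')=\ddd(\ddd(G,E)\otimes Q,E')=\Hom_k(hG(E),hQ(E')),$$
so that $\Phi L=Hh$, and under this identification $\Phi\varepsilon=\eta$. Consequently $\Phi(\varepsilon\circ L\xi)=H(h\xi)\circ\eta$, which says that the square
$$\xymatrix{
{\Ext^n_\ddd(Q,G)} \ar[r]^-{h} \ar[d]_{\varepsilon\circ L(-)} & {\Ext^n_\JJJ(hG,hQ)} \ar[d]^{H(-)\circ\eta}\\
{\Ext^n_\aaa(LQ,1_\ddd)} \ar[r]^-{\Phi} & {\Ext^n_{\JJJ^e}(\JJJ,\Phi LQ)}}$$
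commutes. The vertical maps are bijective by \eqref{adj} and Lemma~\ref{CE}. Finally, $h$ takes an injective resolution $G\to E^\bullet$ to a resolution $hE^\bullet\to hG$ by representable, hence projective, modules. By the Yoneda lemma, $h$ identifies $\ddd(Q,E^\bullet)$ with $\Hom_\JJJ(hE^\bullet,hQ)$. So the top map is bijective, and therefore so is the bottom one.
\end{proof}

This completes the proof of Theorem~\ref{thmgro}.

\section{Cohomology of exact categories}\label{exact}

In this section $\ccc$ is a small exact category. We construct one injective resolution of $I$, by the same argument in the additive and the non-additive setting, and deduce \eqref{main3} and \eqref{main2} from it.

\subsection{Bisheaves}\label{bisheaves}
Let $\Mod(\ccc)$ be the category of contravariant $\ccc$-modules. Let $\ddd=\Lex(\ccc)$ be the full subcategory of left exact ones, that is, of additive sheaves for the topology whose coverings are single deflations. We use the Gabriel--Quillen embedding theorem \cite[Appendix A]{B}: $\ddd$ is a Grothendieck category, the inclusion $\ddd\subseteq\Mod(\ccc)$ has an exact left adjoint, and the Yoneda embedding $\iota:\ccc\to\ddd$ is exact, reflects exactness, and has extension-closed image.

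We treat two cases together:
\begin{itemize}
\item[(H)] $k$ is a field, $\ccc$ is $k$-linear, and $\RRR=\ccc$;
\item[(M)] $k=\Z$, and $\RRR=\Z\ccc$ has the objects of $\ccc$ and the free abelian groups $\Z[\ccc(A,A')]$ as morphism groups.
\end{itemize}
Put $\ppp=\Add(\RRR,\ddd)$. In case (M) this is the category $\Fun(\ccc,\ddd)$ of all functors. We view $F\in\ppp$ as the bifunctor $F(B,A)=F(A)(B)$, so that $\iota$ becomes $I$. For $A\in\ccc$ and $Q\in\ddd$, the Yoneda lemma gives
\begin{equation}\label{yon}
\Hom_\ppp(\RRR(A,-)\otimes Q,F)=\ddd(Q,F(A)).
\end{equation}

With each conflation $A^0\to A^1\to A''$ we associate a complex $A^\bullet$ in $\RRR$, in degrees $\geq 0$. In case (H) it is the conflation itself, continued by zeros. In case (M) it is the \v{C}ech complex
$$A^0\lra A^1\lra A^2\lra\cdots,\qquad A^n=A^1\sqcup_{A^0}\dots\sqcup_{A^0}A^1\quad(n\text{ factors}),$$
whose differentials are the formal alternating sums of the coface maps.

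We call $F\in\ppp$ a \emph{bisheaf} if every $F(A^\bullet)$ is exact in degrees $0$ and $1$. Kernels in $\ddd$ are computed pointwise, so this says precisely that each $F(B,-)$ is a sheaf for the topology on $\ccc\op$ whose coverings are single inflations. The full subcategory $\sss\subseteq\ppp$ of bisheaves is thus the category denoted in \cite{KL} by $\Fun^\diamond_\diamond(\ccc\op\times\ccc)$ in case (H), and by $\Fun^\triangleleft_\diamond(\ccc\op\times\ccc)$ in case (M).

\begin{lemma}\label{loc}
$\sss$ is a Grothendieck category, and $\sss\subseteq\ppp$ has an exact left adjoint.
\end{lemma}

\begin{proof}
Given $F\in\ppp$, sheafify every $F(B,-)$. In case (H) use the left adjoint of $\Lex(\ccc\op)\subseteq\Mod(\ccc\op)$, and in case (M) the usual sheafification of abelian presheaves. As an endofunctor of presheaves, sheafification is $k$-linear and left exact. The result is therefore still linear and left exact in $B$, and so lies in $\sss$. This defines a left adjoint to the inclusion which preserves kernels. Thus $\sss$ is a Giraud subcategory of the Grothendieck category $\ppp$, and both claims follow \cite[X.1]{S}.
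\end{proof}

\subsection{Injective resolutions of bisheaves}
We call $F\in\ppp$ \emph{acyclic} if every $F(A^\bullet)$ is exact in all degrees. In particular, an acyclic functor is a bisheaf.

\begin{lemma}\label{iota}
The functor $\iota$ is acyclic.
\end{lemma}

\begin{proof}
In case (H) this just says that $\iota$ is exact. In case (M), $\iota$ preserves pushouts along inflations, so there are exact sequences
$$0\lra\iota A^0\lra\iota A^n\lra\Z^n\otimes\iota A''\lra 0\qquad(n\geq 0),$$
compatible with the cofaces. The left-hand terms form a complex with differentials $1,0,1,0,\dots$, which is exact. On the right, the cofaces $\Z^n\to\Z^{n+1}$ come from the order-preserving injections of the bases, and the complex $\Z^\bullet$ is contracted by $e_1\mapsto 0$, $e_j\mapsto e_{j-1}$ for $j>1$. Hence $\iota(A^\bullet)$ is exact.
\end{proof}

\begin{lemma}\label{injacyc}
An injective object $E$ of $\sss$ is injective in $\ppp$ and acyclic.
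\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{loc}. For the second, we note that for every $X\in\ccc$ the chain complex $\RRR(A^\bullet,X)$ is homotopy equivalent to a module placed in degree $0$. In case (H) this is the left exactness of $\ccc(-,X)$, since $k$ is a field. In case (M) the complex is the direct sum, over all $f:A^0\to X$, of the complexes
$$\cdots\lra\Z[S_f\times S_f]\lra\Z[S_f]\lra\Z,$$
where $S_f$ is the set of extensions of $f$ to $A^1$. If $S_f$ is empty, this complex is $\Z$ in degree $0$. Otherwise it is contracted by inserting a fixed element of $S_f$ in the first position.

It follows that $\RRR(A^\bullet,-)\otimes Q$ is exact in $\ppp$ outside degree $0$, for every $Q\in\ddd$. Applying $\Hom_\ppp(-,E)$ and using \eqref{yon}, we see that $\ddd(Q,E(A^\bullet))$ is exact in degrees $n\geq 1$. Taking for $Q$ the object of $n$-cocycles shows that $E(A^\bullet)$ is exact in these degrees. It is exact in degree $0$ because $E$ is a bisheaf.
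\end{proof}

\begin{proposition}\label{key}
There is a complex $E$ which is an injective resolution of $\iota$ both in $\sss$ and in $\ppp$. In particular $\RHom_\sss(I,I)\cong\RHom_\ppp(\iota,\iota)$.
\end{proposition}

\begin{proof}
Let $F$ be acyclic. Embed it in an injective object $E^0$ of $\sss$, and let $F'$ be the cokernel in $\ppp$. The sequences of complexes
$$0\lra F(A^\bullet)\lra E^0(A^\bullet)\lra F'(A^\bullet)\lra 0$$
are exact. By Lemma~\ref{injacyc} and the long exact sequence, $F'$ is acyclic. Hence $F'$ lies in $\sss$, and it is the cokernel there as well. Start with $F=\iota$, which is allowed by Lemma~\ref{iota}, and iterate. Both $\RHom$'s are then computed by $\Hom(\iota,E)$.
\end{proof}

\subsection{Mac Lane cohomology and bisheaves}
The Mac Lane complex of $\ccc$ is defined in \cite{KL} as
$$\CC_{\mathrm{mac,ex}}(\ccc)=\RHom_{\Fun(\ccc,\Lex(\ccc))}(\iota,\iota).$$
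So case (M) of Proposition~\ref{key} is the following statement.

\begin{theorem}\label{thmmac}
For every small exact category $\ccc$,
$$\CC_{\mathrm{mac,ex}}(\ccc)\cong\RHom_{\Fun^\triangleleft_\diamond(\ccc\op\times\ccc)}(I,I).$$
\end{theorem}

\subsection{Hochschild cohomology and bisheaves}
From now on we are in case (H). By definition $\CC_{\mathrm{ex}}(\ccc)$ is the Hochschild complex of a dg quotient of the dg category $C^b(\ccc)$ of bounded complexes by the acyclic ones. Such a quotient is unique up to quasi-equivalence \cite[Theorem 1.6.2]{D}, so the choice does not affect the Hochschild complex \cite{K2}.

\begin{theorem}\label{thmex}
For every small exact category $\ccc$ over a field,
$$\CC_{\mathrm{ex}}(\ccc)\cong\RHom_{\Fun^\diamond_\diamond(\ccc\op\times\ccc)}(I,I)\cong\CC(\inj(\Lex(\ccc))).$$
\end{theorem}

We first fix a model for the quotient. Let $E$ be as in Proposition~\ref{key}. By \eqref{yon}, evaluation at $C\in\ccc$ has an exact left adjoint, so $\iota C\to E(C)$ is an injective resolution in $\ddd$. By totalization, $E$ extends to a dg functor on $C^b(\ccc)$ which sends each complex to an injective resolution of it. Let $\DDD$ be the full dg category of complexes over $\ddd$ on these resolutions.

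The functor $D^b(\ccc)\to D^b(\ddd)$ is fully faithful. This is the dual of \cite[Theorem 12.1]{K1}, whose hypothesis is that every epimorphism $F\to\iota C$ in $\ddd$ becomes a deflation after composition with some $\iota C'\to F$. The hypothesis holds because epimorphisms of sheaves are locally surjective. Thus $E$ induces an equivalence $D^b(\ccc)\cong H^0\DDD$, which means that $\DDD$ is a dg quotient \cite[\S 1.2]{D}. So $\CC_{\mathrm{ex}}(\ccc)\cong\CC(\DDD)$.

In the proof, $\RHom_\AAA(M,N)$ denotes the functorial model $\Hom_\AAA(\Br(M),N)$. Over a field, this complex and $\CC(\AAA,-)$ preserve quasi-isomorphisms. The natural map $\Hom_\AAA(M,N)\to\RHom_\AAA(M,N)$ is a quasi-isomorphism if $M$ is K-projective or $N$ is K-injective.

\begin{proof}[Proof of Theorem~\ref{thmex}]
Let $\BBB$ be either $\DDD$ or $\inj(\ddd)$. We must show that $\CC(\BBB)\cong\RHom_\sss(I,I)$. For $C\in\ccc$ and $B\in\BBB$ put $X(C,B)=\Hom_\ddd(\iota C,B)$. Define a $\BBB$-bimodule $U$ and a $\ccc$-bimodule $V$ by
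\begin{align*}
U(B,B')&=\RHom_\ccc(X(-,B),X(-,B')),\\
V(C,C')&=\RHom_\BBB(X(C',-),X(C,-)).
\end{align*}
By tensor-Hom adjunction, both $\CC(\BBB,U)$ and $\CC(\ccc,V)$ are the complex of bimodule maps from $\Br(\BBB)\otimes_\BBB X\otimes_\ccc\Br(\ccc)$ to $X$. It remains to identify $U$ and $V$.

The complex $X(-,B)$ is just $B$, viewed in $\Mod(\ccc)$. The inclusion $\ddd\subseteq\Mod(\ccc)$ is full and preserves injectives, so this is a bounded below complex of injective modules, and
$$\BBB(B,B')=\Hom_\ccc(X(-,B),X(-,B'))\lra U(B,B')$$
is a quasi-isomorphism of bimodules. Hence $\CC(\BBB)\cong\CC(\BBB,U)$.

Next put $Y(C,B)=\Hom_\ddd(E(C),B)$. The map $Y\to X$ is a quasi-isomorphism, since $B$ is a bounded below complex of injectives. The $\BBB$-module $Y(C',-)$ is representable if $\BBB=\DDD$, and is a bounded above complex of representables if $\BBB=\inj(\ddd)$. In both cases it is K-projective, and the Yoneda lemma gives quasi-isomorphisms of $\ccc$-bimodules
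\begin{align*}
E(C,C')=\Hom_\BBB(Y(C',-),X(C,-))&\lra\RHom_\BBB(Y(C',-),X(C,-))\\
&\longleftarrow V(C,C').
\end{align*}
Hence $\CC(\ccc,V)\cong\CC(\ccc,E)$.

Finally, the inclusion $\ppp\subseteq\Add(\ccc,\Mod(\ccc))$ has an exact left adjoint, so $E$ is a complex of injective bimodules. Therefore
$$\CC(\ccc,E)=\Hom_{\ccc^e}(\Br(\ccc),E)\cong\Hom_{\ccc^e}(I,E)=\RHom_\sss(I,I).\qedhere$$
\end{proof}

\section{Discussion}

The isomorphism of Theorem~\ref{thmgro} involves no choices, since the generator enters only in the proof that it is bijective. As it comes from a contravariant exact functor, it also respects Yoneda products, with the order reversed. We make no claim about Gerstenhaber brackets.

No enlargement of $\ddd$ was needed, because the two large categories are approached from opposite sides. In $\Add(\ddd,\ddd)$ we resolve the first argument of $\Ext$, using only small direct sums of copies of $G$. The category $\inj(\ddd)$ enters only through Lemma~\ref{CE} and the injective resolution of the one object $G$. In particular, we never ask whether $\Add(\ddd,\ddd)$ has enough injectives.

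The comparison of the two outer terms in Theorem~\ref{thmex} is the case over a field of \cite[Theorem 4.2]{KL}, which extends a result of \cite{LV} from abelian to exact categories. That comparison is stated in \cite{KL} over any commutative ring, using Shukla cohomology. We have not reproved this version, and it is not needed for \eqref{main1}--\eqref{main3}.

\end{document}
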